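\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Ancient centro-affine normal flows without symmetry]
{CENTRO-AFFINE NORMAL FLOWS ON HYPERSURFACES:\\ ANCIENT SOLUTIONS WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension, and for every positive power of the centro-affine curvature, the centro-affine normal flow has exactly two compact, convex ancient solutions up to linear maps and the corresponding changes of time: the contracting ball, and one solution of revolution that is not origin-symmetric. Neither symmetry, nor smoothness, nor strict convexity is assumed.
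\end{abstract}

\maketitle

\section{Introduction}
We work in $\R^n$, $n\geq2$, with unit ball $B$, unit sphere $\Sp$, and $\omega_n$ the volume of $B$. Let $\mathcal{K}_0$ be the class of compact convex sets having the origin as an interior point, and let $\mathcal{K}_0^+$ consist of those whose boundary is smooth with positive Gauss curvature. For $K\in\mathcal{K}_0$ we write $s(z)=\max_{x\in K}\langle x,z\rangle$, $z\in\Sp$, for the support function, $K^\ast$ for the polar body, and $V$, $V^\ast$ for the volumes of $K$, $K^\ast$. The \emph{volume product} $\M:=VV^\ast$ is $GL(n)$ invariant.

Let $g$ and $\nabla$ be the round metric and its connection. If $K\in\mathcal{K}_0^+$, the eigenvalues of $\rr:=\nabla^2s+sg$ are the principal radii of curvature, and
\[\kappa_0:=\frac{1}{s^{n+1}\det\rr}\]
is the centro-affine curvature. A map $A\in GL(n)$ multiplies $\kappa_0$ by $|\det A|^{-2}$ at corresponding boundary points.

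Fix $\beta>0$. A \emph{smooth solution} of the centro-affine normal flow is a smooth family $\{K_t\}\subset\mathcal{K}_0^+$ whose support functions satisfy
\begin{equation}\label{e: flow}
\partial_ts=-s\,\kappa_0^{\beta}.
\end{equation}
With $\beta=\frac{p}{p+n}$ this is the $p$-flow, and $\beta>0$ corresponds to $0<p\leq\infty$ or $p<-n$. Two exponents occur throughout:
\[q:=2n\beta,\qquad \lambda:=(n+1)\beta,\qquad\text{so that}\quad \lambda<q<2\lambda.\]
The balls of radius $r(t):=(-qt)^{1/q}$, $t<0$, form a solution. If $\{K_t\}$ is a solution, then so is
\begin{equation}\label{e: group}
t\mapsto A\,K_{|\det A|^{-2\beta}(t-t_0)},\qquad A\in GL(n),\ t_0\in\R .
\end{equation}
By the maximum principle, smooth solutions preserve inclusions. More generally, we call a Hausdorff-continuous family $\{K_t\}\subset\mathcal{K}_0$ on an open time interval a \emph{solution} if, for every smooth solution $\{L_t\}$ on a subinterval $[t_1,t_2]$, each of the inclusions $L_{t_1}\subseteq K_{t_1}$ and $K_{t_1}\subseteq L_{t_1}$, when it holds, persists up to time $t_2$. Such families may a priori have corners or flat sides. A solution is \emph{ancient} if its time interval is $(-\infty,T)$.

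The $p$-flows are due to Stancu \cite{S}. For $p=1$ one recovers the affine normal flow, which contracts every convex body to an ellipsoidal point by a theorem of Andrews \cite{A}. For $p>1$ and origin-symmetric data, convergence to the ball modulo $SL(n)$ was obtained by Ivaki in the plane \cite{I1}, by Ivaki and Stancu for $p<\frac{n}{n-2}$ \cite{IS}, and by Ivaki for larger $p$ when the volume product is almost maximal \cite{I3}. The compact convex ancient solutions for $p=1$ are contracting ellipsoids; see Loftin and Tsui \cite{LT} for $n\geq3$, and Chen \cite{Chen} and Ivaki \cite{I4} for $n=2$. For $n=2$ and $1<p<\infty$, Ivaki \cite{I2} proved that smooth, strictly convex, \emph{origin-symmetric} ancient solutions are contracting ellipses. Chen remarks at the end of \cite{Chen} that his method also gives the origin-symmetric statement, with ellipsoids, for the $p$-flows of \cite{IS}. We know of no classification without symmetry for any $p\neq1$, where the flow is not translation invariant. It turns out that the conclusion of \cite{I2} then fails, and that it fails in exactly one way.

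\begin{thmmain}
Let $n\geq2$ and $\beta>0$. There is a smooth ancient solution $\{G_t\}_{t<T_\ast}$ of \eqref{e: flow} such that every ancient solution $\{K_t\}$ is, on its time interval, of exactly one of the following forms:
\begin{enumerate}
\item[(a)] $K_t=r(t-t_0)E$, with $t_0\in\R$ and $E$ an origin-centered ellipsoid of volume $\omega_n$;
\item[(b)] $K_t=A\,G_{|\det A|^{-2\beta}(t-t_0)}$, with $t_0\in\R$ and $A\in GL(n)$.
\end{enumerate}
The bodies $G_t$ are invariant under the orthogonal maps fixing $e_n$, and their support functions satisfy
\begin{equation}\label{e: asymptotics}
s(z,t)=r(t)\left(1+r(t)^{-\lambda}z_n+O\big(r(t)^{-2\lambda}\big)\right)\quad\text{as }t\to-\infty .
\end{equation}
The volume product of $G_t$ increases strictly from $\omega_n^2$ to $+\infty$. If $p=1$, then $G_t=r(t)B+e_n$. If $p\neq1$, there is no time interval on which all the $G_t$ are ellipsoids.
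\end{thmmain}

In particular, an ancient solution whose centroid is at the origin at a single time consists of origin-centered ellipsoids (Corollary \ref{cor: centroid}). Polarity gives the classification for the expanding flows (Corollary \ref{cor: expanding}). The argument also removes the pinching assumption from the convergence theorem of \cite{I3} (Corollary \ref{cor: forward}).

As in \cite{I2}, the backward limit is identified through a monotone quantity and Petty's characterization of ellipsoids. Our quantity is the volume product, and no Harnack estimate is used. In the symmetric case an affine isoperimetric inequality finishes the proof at this point. In general it does not apply, and we analyze instead the flow near the family of ellipsoids. That part follows the method of Allard--Almgren \cite{AA} and Simon \cite{Si} for integrable kernels, and the parametrization of ancient flows by unstable modes as in Choi--Mantoulidis \cite{CM} and Choi--Sun \cite{CS}.

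Below, $c$ and $C$ denote positive constants that may change from line to line and may always depend on $n$ and $\beta$.

\section{Curvature estimates}
For a smooth solution put $\alpha:=1-\lambda$ and
\[F:=-\partial_ts=s^{\alpha}(\det\rr)^{-\beta}.\]
Let $\rr^{ij}$ be the inverse of $\rr$ and $H$ its trace. The linearization of \eqref{e: flow} is
\[\D\phi:=\partial_t\phi-\beta F\rr^{ij}\nabla_i\nabla_j\phi-\left(\beta H-\frac{\alpha}{s}\right)F\phi .\]
Differentiating \eqref{e: flow} in time, and using $\rr^{ij}\nabla_i\nabla_js=n-1-sH$, we get
\begin{equation}\label{e: D}
\D F=0,\qquad \D s=-qF,\qquad \D1=-\left(\beta H-\frac{\alpha}{s}\right)F .
\end{equation}
Part (1) of the next lemma is Tso's argument \cite{T}; versions of it and of Lemma \ref{lem: higher} for $p$-flows appear in \cite{IS,I3}. In \cite{I3} a lower speed bound is deduced from the displacement of the boundary by means of a Harnack estimate, following \cite{AM}. Part (3) is a direct substitute, valid for all $\beta>0$.

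\begin{lemma}\label{lem: speed}
Consider a smooth solution on $[0,t_1]$ with $R^{-1}\leq s\leq R$.
\begin{enumerate}
\item $F\leq C(R)(1+t^{-1})$.
\item $\min_{\Sp}F/s$ is non-decreasing.
\item If $s(\cdot,0)\geq h$ and $s(\cdot,t_1)\leq h-2\eta$ for some numbers $h,\eta>0$, then $F(\cdot,t_1)\geq c(R,\eta,t_1)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\sigma=\frac1{2R}$ and $\psi=F/(s-\sigma)$. At a spatial maximum of $\psi$, \eqref{e: D} gives
\[(s-\sigma)\partial_t\psi\leq\D F-\psi\,\D(s-\sigma)=\psi F\left(q+\frac{\alpha\sigma}{s}-\beta\sigma H\right).\]
Hence $\partial_t\psi\leq\psi^2(q+|\alpha|-\beta\sigma H)$ there. Since $H\geq(\det\rr)^{-\frac1{n-1}}\geq c\,\psi^{\frac{1}{(n-1)\beta}}$, we have $\partial_t\psi\leq-\psi^2$ at the maximum whenever it exceeds a constant $C(R)$. So $\psi\leq\max\{C(R),t^{-1}\}$.

(2) At a spatial minimum of $\psi=F/s$ we have $s\,\partial_t\psi\geq\D F-\psi\D s=q\psi F>0$.

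(3) Let $h(t)=h-\eta t/t_1\in(0,R]$ and $Z=F+\gamma(s-h(t))$, with $\gamma>0$. Then $Z>0$ at $t=0$, and
\[\D Z=\gamma\left(\frac{\eta}{t_1}-qF+h(t)\Big(\beta H-\frac{\alpha}{s}\Big)F\right)\geq\gamma\left(\frac{\eta}{t_1}-(q+|\alpha|R^2)F\right).\]
At a first zero of $Z$ we would have $\D Z\leq0$ and $F\leq\gamma R$. This is impossible if $\gamma R(q+|\alpha|R^2)<\eta/t_1$. For such $\gamma$ the function $Z$ stays positive, and so $F(\cdot,t_1)\geq\gamma\eta$.
\end{proof}

\begin{lemma}\label{lem: higher}
Suppose that $s$ and $F$ take values in $[R^{-1},R]$ on $[0,t_1]$, and let $0<\eta<t_1$. On $[\eta,t_1]$ we have $C^{-1}g\leq\rr\leq Cg$ with $C=C(R,\eta)$, and each derivative of $s$ is bounded in terms of its order, $R$ and $\eta$.
\end{lemma}
\begin{proof}
By assumption $\det\rr$ lies between two positive constants. Thus the first claim needs only an upper bound on $\rr$, which is immediate if $n=2$. Let $n\geq3$. At a given time, choose a point and an orthonormal frame diagonalizing $\rr$ such that $\rr_{11}$ is the largest eigenvalue of $\rr$ over $\Sp$. The concavity of $\log\det$ and the commutation formula for the Codazzi tensor $\rr$ yield
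\[\nabla_1\nabla_1\log\det\rr\leq\rr^{ij}\nabla_1\nabla_1\rr_{ij}=\rr^{ij}\nabla_i\nabla_j\rr_{11}+n-1-H\rr_{11}\leq n-1-H\rr_{11}.\]
Therefore
\begin{align*}
\partial_t\rr_{11}=-\nabla_1\nabla_1F-F&\leq-F\,\nabla_1\nabla_1\log F\\
&\leq-\alpha F\,\nabla_1\nabla_1\log s+\beta F(n-1-H\rr_{11}).
\end{align*}
Now $|\nabla s|\leq R$, $\nabla_1\nabla_1s=\rr_{11}-s$, and $H\geq(\rr_{11}/\det\rr)^{\frac1{n-2}}$. Hence
\[\partial_t\rr_{11}\leq C(1+\rr_{11})-c\,\rr_{11}^{1+\frac1{n-2}} .\]
This bounds $\rr$ for $t\geq\eta/2$, independently of the initial data. From then on the equation $\partial_ts=-s^\alpha(\det\rr)^{-\beta}$ is uniformly parabolic, and it is concave in $\nabla^2s$ for every $\beta>0$. The remaining bounds follow from Krylov's interior $C^{2,\gamma}$ estimate \cite{K} and Schauder theory.
\end{proof}

\begin{corollary}\label{cor: continuation}
Each body in $\mathcal{K}_0^+$ is the initial datum of a unique maximal smooth solution. Its time interval $[0,T)$ is finite, and $\min s(\cdot,t)\to0$ as $t\to T$.
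\end{corollary}
\begin{proof}
Strict parabolicity gives short time existence and uniqueness, and an enclosing ball gives $T<\infty$. The function $s$ decreases in time. If it had a positive lower bound, Lemma \ref{lem: speed}(1),(2) and Lemma \ref{lem: higher} would allow us to continue the solution beyond $T$.
\end{proof}

\begin{lemma}\label{lem: approx}
Let $\{K_t\}$ be a solution, and let $[t_1,t_2]$ lie in its time interval. On $[t_1,t_2]$ its support function is a uniform limit of support functions of smooth solutions. If $K_{t_1}\in\mathcal{K}_0^+$, then $\{K_t\}$ is itself smooth on $[t_1,t_2]$.
\end{lemma}
\begin{proof}
Take $t_1=0$. Choose $L^j\in\mathcal{K}_0^+$ and $\theta_j\to1$, $\theta_j\geq1$, with $\theta_j^{-1}L^j\subseteq K_0\subseteq\theta_jL^j$. Let $L^j_t$ be the maximal smooth solution starting at $L^j$. Comparing $K_t$ with the dilates \eqref{e: group} of $L^j_t$, we obtain for large $j$
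\[\theta_j^{-1}K_{\theta_j^qt}\subseteq L^j_t\subseteq\theta_jK_{\theta_j^{-q}t}\]
at all $t\leq t_2$ for which $L_t^j$ exists. By the first inclusion and Corollary \ref{cor: continuation}, $L^j_t$ exists on all of $[0,t_2]$. The convergence follows from the continuity of $K_t$. For the last claim take $L^j=K_0$ and $\theta_j=1$.
\end{proof}

\section{Centro-affine setting}
For $K\in\mathcal{K}_0$ let $\rho:=(V/\omega_n)^{1/n}$ be the volume radius, and define
\[d(K):=\min\{\varepsilon\geq0:\ e^{-\varepsilon}E\subseteq K\subseteq e^{\varepsilon}E\text{ for an origin-centered ellipsoid }E\}.\]
The function $d$ is continuous and $GL(n)$ invariant, and $|\log(\M/\omega_n^2)|\leq2nd$.

If $K\subseteq RB$, then $K^\ast$ contains $R^{-1}B$ and a point of norm $1/\min s$. It contains the cone spanned by them, so
\begin{equation}\label{e: cone}
V^\ast\geq\frac{c\,R^{1-n}}{\min s}.
\end{equation}

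\begin{lemma}\label{lem: John}
We have $\M(K)\geq c$ for all $K\in\mathcal{K}_0$. If $\M(K)\leq M$, then some linear image of $K$ lies between $cM^{-1}B$ and $2nB$. In particular, $d(K)\leq C(M)$.
\end{lemma}
\begin{proof}
By John's theorem we may assume $x+B\subseteq K\subseteq x+nB$ for some $x$. As $0\in K$, we have $K\subseteq2nB$. Since $V\geq\omega_n$, \eqref{e: cone} gives $\M\geq c/\min s$, and both claims follow.
\end{proof}

For $K\in\mathcal{K}_0^+$ consider the probability measure $d\mu:=(nV)^{-1}s\det\rr\,dz$ on $\Sp$, which is the normalized cone-volume measure. Since $nV^\ast=\int s^{-n}dz$, the mean value of $\kappa_0$ is
\[m:=\int\kappa_0\,d\mu=\frac{V^\ast}{V}.\]
Put $w:=\kappa_0/m$ and
\[\Phi(K):=\int(w-1)(w^\beta-1)\,d\mu\geq0 .\]
Linear maps preserve $w$ and $\mu$, viewed on $\partial K$, so $\Phi$ is $GL(n)$ invariant. The following monotonicity was found by Stancu \cite{S}.

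\begin{lemma}\label{lem: monotone}
Along smooth solutions, $\frac{d}{dt}\log\M=n\,m^\beta\,\Phi$. Along every solution, $\M$ is non-decreasing.
\end{lemma}
\begin{proof}
From $V'=\int\partial_ts\,\det\rr\,dz$ and $(V^\ast)'=-\int s^{-n-1}\partial_ts\,dz$ we get
\[\frac{V'}{V}=-n\,m^\beta\int w^\beta d\mu,\qquad\frac{(V^\ast)'}{V^\ast}=n\,m^\beta\int w^{1+\beta}d\mu .\]
Add these and use $\int w\,d\mu=1$. The second claim follows from Lemma \ref{lem: approx}.
\end{proof}

We need the following known characterization, which we refer to as Petty's theorem: \emph{if the surface area measure of $K\in\mathcal{K}_0$ is a constant multiple of $s^{-n-1}dz$, then $K$ is an origin-centered ellipsoid.} See \cite[Lemma 8.1]{P} and \cite[Section 10.5]{Sch}; for $n\geq3$ the smoothness of $K$ is supplied by Caffarelli's regularity theory \cite{C}. In particular, $\Phi$ vanishes only on origin-centered ellipsoids.

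\begin{lemma}\label{lem: compact}
If $K_j\in\mathcal{K}_0^+$, $\M(K_j)\leq M$ and $\Phi(K_j)\to0$, then $d(K_j)\to0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: John} and the Blaschke selection theorem, it suffices to treat the case $K_j\to K\in\mathcal{K}_0$. For every $\eta>0$ there is $C_\eta$ such that $|x-1|\leq\eta+C_\eta(x-1)(x^\beta-1)$ for all $x>0$. Hence $\int|w_j-1|\,d\mu_j\to0$, that is,
\[\int_{\Sp}\left|m_j^{-1}s_j^{-n}-s_j\det\rr_j\right|dz\to0 .\]
Surface area measures are weakly continuous, so that of $K$ equals $(V/V^\ast)s^{-n-1}dz$. By Petty's theorem, $d(K)=0$.
\end{proof}

We treat two situations at once. In each of them, ``the limit'' refers to the indicated end of the time interval.
\begin{enumerate}
\item[(A)] $\{K_t\}$ is an ancient solution, and $t\to-\infty$.
\item[(B)] $\{K_t\}$ is a maximal smooth solution with final time $0$, $\M(K_t)$ is bounded, and $t\to0^-$.
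\end{enumerate}
By Lemmas \ref{lem: John} and \ref{lem: monotone}, in both cases $\M(K_t)$ has a finite positive limit, and $d(K_t)$ is bounded near the end in question.

\begin{proposition}\label{prop: limit}
In cases \textup{(A)} and \textup{(B)}, $d(K_t)\to0$ and $\rho(K_t)/r(t)\to1$.
\end{proposition}
\begin{proof}
Write $d(t)=d(K_t)$ and $\rho(t)=\rho(K_t)$. An origin-centered ellipsoid contracts homothetically, with $(\rho^q)'=-q$. Comparison with the two ellipsoids in the definition of $d(t)$ therefore gives, for $t<t'$,
\begin{equation}\label{e: rho}
e^{-2qd(t)}\rho(t)^q\leq\rho(t')^q+q(t'-t)\leq e^{2qd(t)}\rho(t)^q .
\end{equation}
In case (A) we fix $t'$. In case (B) we let $t'\to0$. Then $\rho(t')\to0$, for otherwise $V^\ast$ would be bounded, and \eqref{e: cone} would contradict Corollary \ref{cor: continuation}. In both cases \eqref{e: rho} shows that the second claim follows from the first. It also shows that near the end
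\begin{equation}\label{e: type I}
c|t|\leq\rho(t)^q\leq C|t|,\qquad\text{and hence}\qquad m^\beta=\M^\beta V^{-2\beta}\geq\frac{c}{|t|}.
\end{equation}

Let $t_j<0$ be any sequence tending to the end. Fix a small $\eta>0$ and put $I_j=[(1+\eta)t_j,t_j]$. By Lemma \ref{lem: approx} there are smooth solutions $L_t^j$ with $e^{-1/j}L^j_t\subseteq K_t\subseteq e^{1/j}L^j_t$ on $I_j$. Since $\log\M(K_t)$ converges, the increment of $\log\M(L_t^j)$ over $I_j$ tends to zero. By Lemma \ref{lem: monotone} and \eqref{e: type I},
\[\int_{I_j}\Phi(L^j_t)\,\frac{dt}{|t|}\to0 .\]
As $\int_{I_j}|t|^{-1}dt=\log(1+\eta)$, there are $t_j'\in I_j$ with $\Phi(L^j_{t'_j})\to0$. Lemma \ref{lem: compact} gives $d_j:=d(t_j')\to0$.

Choose $E_j$ with $e^{-d_j}E_j\subseteq K_{t'_j}\subseteq e^{d_j}E_j$. By \eqref{e: type I}, $t_j-t'_j\leq C\eta\,\rho(t_j')^q$, with $C$ independent of $\eta$. Comparison yields
\[(1-C\eta)^{1/q}e^{-d_j}E_j\subseteq K_{t_j}\subseteq e^{d_j}E_j .\]
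Thus $\limsup d(t_j)\leq C\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Normalized solutions}
For $t<0$ put $\tau:=-\log r(t)$ and $\tilde K_\tau:=r(t)^{-1}K_t$. We call $\{\tilde K_\tau\}$ a \emph{normalized solution} and write its support function as $1+u$. The class of normalized solutions is invariant under $SL(n)$, $O(n)$ and translations in $\tau$. In the smooth case
\begin{equation}\label{e: normalized}
\partial_\tau u=1+u-(1+u)^{\alpha}\det\big(\nabla^2u+(1+u)g\big)^{-\beta}=\LL u+Q(u).
\end{equation}
Here $\LL:=\beta\Delta+q$, and $Q$ is a smooth function of $(u,\nabla^2u)$ vanishing at $0$ together with its first derivatives.

Let $\mathcal{H}_k$ be the space of spherical harmonics of degree $k$ and $P_k$ the orthogonal projection onto it. Put $P_-:=I-P_0-P_1-P_2$. On $\mathcal{H}_k$ the operator $\LL$ has the eigenvalue $q-\beta k(k+n-2)$. For $k=0,1,2,3$ these numbers are
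\[q,\qquad\lambda,\qquad0,\qquad-(n+3)\beta .\]
We write $\|\cdot\|$ for the supremum norm on $\Sp$. For $\tau\geq0$,
\begin{equation}\label{e: semigroup}
\|e^{\tau\LL}v\|\leq e^{q\tau}\|v\|,\qquad\|e^{\tau\LL}P_-v\|\leq Ce^{-\beta\tau}\|v\| .
\end{equation}
The first bound is the maximum principle, and it implies the second for $\tau\leq1$. For $\tau\geq1$ use the decay in $L^2$ and the boundedness of $e^{\LL}:L^2\to L^\infty$.

\begin{lemma}\label{lem: regularity}
For each $\ell\geq1$ there is $\varepsilon_\ell>0$ with the following property. If a normalized solution is defined on a neighborhood of $[0,\ell]$ and $\|u(0)\|\leq\varepsilon_\ell$, then it is smooth on $[\frac12,\ell]$, and
\[\|u(\tau)\|\leq C_\ell\|u(0)\|\ \text{ on }[0,\ell],\qquad\|u(\tau)\|_{C^k}\leq C_{k,\ell}\|u(0)\|\ \text{ on }[1,\ell].\]
\end{lemma}
\begin{proof}
The radius $h$ of a normalized origin-centered ball satisfies $h(\tau)^q-1=e^{q\tau}(h(0)^q-1)$. Comparison with such balls gives the first estimate.

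The unnormalized support function is $s=e^{-\tau}(1+u)$. For small $\varepsilon_\ell$ it lies between positive constants depending only on $\ell$. Moreover, $s\geq0.9$ at $\tau=0$ and $s\leq0.8$ at $\tau=\frac14$, with strict inequalities. The smooth approximations from Lemma \ref{lem: approx} share these properties. By the three parts of Lemma \ref{lem: speed}, their speeds lie between positive constants for $\frac14\leq\tau\leq\ell$. Lemma \ref{lem: higher} then gives uniform bounds on $[\frac12,\ell]$, and these pass to the limit.

Since $0$ also solves \eqref{e: normalized}, the mean value theorem shows that on $[\frac12,\ell]$ the function $u$ solves a linear equation $\partial_\tau u=a^{ij}\nabla_i\nabla_ju+au$. Its ellipticity constants and all derivatives of its coefficients are controlled in terms of $\ell$. The second estimate now follows from the first by interior Schauder estimates.
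\end{proof}

The kernel $\mathcal{H}_2$ of $\LL$ is produced by the action of $SL(n)$. To factor it out, set
\[\delta(K):=\min_{A\in SL(n)}\|s_{AK}-1\|,\qquad N(v):=\min_{f\in\mathcal{H}_2}\|v+f\| .\]
For a normalized solution we abbreviate $\delta(\tau)=\delta(\tilde K_\tau)$. Proposition \ref{prop: limit} says that $\delta(\tau)\to0$ in cases (A) and (B).

\begin{lemma}\label{lem: gauge}
If $K$ has support function $1+u$ and $\|u\|_{C^1}$ is small, then $|\delta(K)-N(u)|\leq C\|u\|_{C^1}^2$.
\end{lemma}
\begin{proof}
The space $\mathcal{H}_2$ consists of the functions $\langle Sz,z\rangle$ with $S$ symmetric and trace-free. By the polar decomposition, it suffices to take $A=e^S$ with such an $S$ in the definition of $\delta$. Both minima are at most $\|u\|$, so both are attained where $|S|\leq C\|u\|$. (For $\delta$, note that $K$ and $e^SK$ then both lie between the balls $(1\pm\|u\|)B$.) For these $S$,
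\[s_{e^SK}(z)=|e^Sz|\left(1+u\Big(\frac{e^Sz}{|e^Sz|}\Big)\right)=1+u(z)+\langle Sz,z\rangle+O(\|u\|_{C^1}^2).\qedhere\]
\end{proof}

\begin{lemma}\label{lem: three}
There are $\ell\geq2$ and $\varepsilon>0$ such that every normalized solution defined on a neighborhood of $[0,2\ell]$ with $\delta(0)\leq\varepsilon$ satisfies
\[\delta(\ell)\leq\tfrac12\max\{\delta(0),\delta(2\ell)\}.\]
\end{lemma}
\begin{proof}
Apply a map in $SL(n)$ so that $\|u(0)\|=\delta(0)$, and let $v(\tau)=e^{(\tau-1)\LL}u(1)$. If $\varepsilon$ is small in terms of $\ell$, Lemma \ref{lem: regularity} gives $\|Q(u)\|\leq C_\ell\delta(0)^2$ on $[1,2\ell]$. By Duhamel's formula and Lemma \ref{lem: gauge},
\begin{equation}\label{e: linear approx}
|\delta(\tau)-N(v(\tau))|\leq C_\ell\,\delta(0)^2\quad\text{on }[1,2\ell].
\end{equation}
In the rest of the proof, $C$ is independent of $\ell$. We have $\|u(1)\|\leq C\delta(0)$, so \eqref{e: semigroup} gives $\|P_-v(\ell)\|\leq Ce^{-\beta\ell}\delta(0)$. For $k=0,1$ the eigenvalue on $\mathcal{H}_k$ exceeds $\beta$, and $P_k$ annihilates $\mathcal{H}_2$. Hence
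\[\|P_kv(\ell)\|\leq e^{-\beta\ell}\|P_kv(2\ell)\|\leq Ce^{-\beta\ell}N(v(2\ell)).\]
Since $N(v)\leq\|P_0v\|+\|P_1v\|+\|P_-v\|$, we conclude from \eqref{e: linear approx} that
\[\delta(\ell)\leq Ce^{-\beta\ell}\big(\delta(0)+\delta(2\ell)\big)+C_\ell\,\delta(0)^2 .\]
Choose first $\ell$ large and then $\varepsilon$ small.
\end{proof}

\begin{proposition}\label{prop: exponential}
In cases \textup{(A)} and \textup{(B)} the solution is smooth. Moreover, there are $A\in SL(n)$ and $\gamma>0$ such that the support function $1+u$ of $A\tilde K_\tau$ satisfies $\|u(\tau)\|_{C^k}\leq C_ke^{-\gamma|\tau|}$ near the end, for every $k$.
\end{proposition}
\begin{proof}
Let $\tau_j=\tau_0-j\ell$ in case (A) and $\tau_j=\tau_0+j\ell$ in case (B), and put $\delta_j=\delta(\tau_j)$. If $\tau_0$ is far enough toward the end, all $\delta_j$ are small, and Lemma \ref{lem: three} gives $\delta_j\leq\frac12\max\{\delta_{j-1},\delta_{j+1}\}$ for $j\geq1$. If $\delta_j>\frac12\delta_{j-1}$ for some $j$, then $\delta_{j+1}\geq2\delta_j>0$, and by induction the sequence doubles at every further step. This contradicts $\delta_j\to0$. Hence $\delta_j\leq2^{-j}\delta_0$.

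Let $E_j$ be origin-centered ellipsoids of volume $\omega_n$ with
\[(1-\delta_j)E_j\subseteq\tilde K_{\tau_j}\subseteq(1+\delta_j)E_j .\]
Apply the first estimate of Lemma \ref{lem: regularity} starting at the earlier of the times $\tau_j,\tau_{j+1}$, after mapping the corresponding ellipsoid to $B$. This gives
\[e^{-C2^{-j}}E_j\subseteq E_{j+1}\subseteq e^{C2^{-j}}E_j .\]
So $E_j$ converges at the rate $2^{-j}$ to an origin-centered ellipsoid $E$ of volume $\omega_n$. Choose $A\in SL(n)$ with $AE=B$. Then $\|u(\tau_j)\|\leq C2^{-j}$. Lemma \ref{lem: regularity}, applied on intervals of length $\ell+1$, gives smoothness near the end and the estimates with $\gamma=\ell^{-1}\log2$. In case (A), smoothness at all later times follows from Lemma \ref{lem: approx}.
\end{proof}

\begin{corollary}\label{cor: forward}
For a maximal smooth solution on $[0,T)$, as $t\to T$, either $\M(K_t)\to\infty$ or $r(t-T)^{-1}K_t$ converges in $C^\infty$ to an origin-centered ellipsoid. The second alternative holds for all origin-symmetric initial data.
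\end{corollary}
\begin{proof}
If the monotone function $\M$ is bounded, we are in case (B) after a time translation. Origin-symmetry is preserved by uniqueness, and it implies $\M\leq\omega_n^2$ by the Blaschke--Santal\'o inequality.
\end{proof}

From now on we consider only the end $\tau\to-\infty$, and $O(\cdot)$ refers to the supremum norm.

\begin{lemma}\label{lem: expansion}
If a normalized ancient solution satisfies $u=O(e^{\gamma\tau})$ for some $\gamma>0$, then there are $b\in\R^n$ and $b_0\in\R$ such that
\[u(z,\tau)=e^{\lambda\tau}\langle b,z\rangle+b_0e^{q\tau}+O(e^{2\lambda\tau}).\]
\end{lemma}
\begin{proof}
Suppose that $2\gamma\notin\{\lambda,q\}$. By Lemma \ref{lem: regularity}, $Q(u)=O(e^{2\gamma\tau})$. The semigroup $e^{\tau\LL}(P_2+P_-)$ is uniformly bounded by \eqref{e: semigroup}, and $u\to0$. Duhamel's formula from $-\infty$ therefore gives
\[(P_2+P_-)u=O(e^{2\gamma\tau}).\]
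Each of the components $y=P_0u$ and $y=P_1u$ solves an ordinary differential equation $y'=\nu y+O(e^{2\gamma\tau})$, with $\nu=q$ and $\nu=\lambda$ respectively. If $\nu>2\gamma$, integrating $(e^{-\nu\tau}y)'$ from a fixed time gives $y=O(e^{2\gamma\tau})$. If $\nu<2\gamma$, then $e^{-\nu\tau}y$ has a limit $y_0$ at $-\infty$, and $y=e^{\nu\tau}y_0+O(e^{2\gamma\tau})$.

Thus the exponent $\gamma$ improves to $\min\{2\gamma,\lambda\}$. Decrease the initial $\gamma$ so that no $2^j\gamma$ equals $\lambda$ or $q$. After finitely many steps we reach $u=O(e^{\lambda\tau})$. Since $2\lambda>q$, one more step with $\gamma=\lambda$ gives the expansion.
\end{proof}

\begin{proposition}\label{prop: unique}
For every $b\in\R^n$ there is a smooth normalized ancient solution with
\begin{equation}\label{e: b}
u(z,\tau)=e^{\lambda\tau}\langle b,z\rangle+O(e^{2\lambda\tau}).
\end{equation}
Two normalized ancient solutions satisfying \eqref{e: b} with the same $b$ agree wherever both are defined.
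\end{proposition}
\begin{proof}
We begin with uniqueness. By Lemma \ref{lem: regularity}, both solutions tend to $0$ in $C^2$. Their difference $v=O(e^{2\lambda\tau})$ therefore solves a linear parabolic equation $\partial_\tau v=a^{ij}\nabla_i\nabla_jv+av$ in which $a\to q$ uniformly as $\tau\to-\infty$. Fix $q'\in(q,2\lambda)$. For $\tau'<\tau$ with $\tau$ sufficiently negative, the maximum principle gives
\[\|v(\tau)\|\leq e^{q'(\tau-\tau')}\|v(\tau')\|\leq Ce^{q'\tau}e^{(2\lambda-q')\tau'} .\]
Letting $\tau'\to-\infty$ shows that $v(\tau)=0$. The solutions agree at later times by forward uniqueness.

For existence, let $|\cdot|_{k,\tau}$, $k=0,2$, be the parabolic H\"older norm of order $k+\frac12$ on $\Sp\times[\tau-1,\tau]$. For $\tau_0<0$ let $X_k$ be the Banach space of functions on $\Sp\times(-\infty,\tau_0]$ with finite norm
\[\|f\|_{X_k}:=\sup_{\tau\leq\tau_0}e^{-2\lambda\tau}|f|_{k,\tau}.\]
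The constants below do not depend on $\tau_0$. For $f\in X_0$ put
\[\mathcal{S}f(\tau):=\int_{-\infty}^\tau e^{(\tau-\sigma)\LL}f(\sigma)\,d\sigma .\]
By \eqref{e: semigroup} and $2\lambda>q$, the integral converges and $\|\mathcal{S}f(\tau)\|\leq Ce^{2\lambda\tau}\|f\|_{X_0}$. Since $(\partial_\tau-\LL)\mathcal{S}f=f$, interior Schauder estimates give $\|\mathcal{S}f\|_{X_2}\leq C\|f\|_{X_0}$.

The function $u_0=e^{\lambda\tau}\langle b,z\rangle$ solves $\partial_\tau u_0=\LL u_0$. For $u_1,u_2$ small in $|\cdot|_{2,\tau}$ we have
\[|Q(u_1)-Q(u_2)|_{0,\tau}\leq C\big(|u_1|_{2,\tau}+|u_2|_{2,\tau}\big)\,|u_1-u_2|_{2,\tau}.\]
Consequently the map $\mathcal{T}v:=\mathcal{S}Q(u_0+v)$ satisfies $\|\mathcal{T}0\|_{X_2}\leq C_1$, with $C_1=C_1(b)$. On the ball $\{\|v\|_{X_2}\leq2C_1\}$ its Lipschitz constant is at most $C(b)e^{\lambda\tau_0}$. For $\tau_0$ sufficiently negative, $\mathcal{T}$ is a contraction of this ball. Its fixed point $v$ gives a solution $u=u_0+v$ of \eqref{e: normalized} satisfying \eqref{e: b}. This solution is smooth by parabolic regularity. It is small in $C^2$, so $1+u$ is the support function of a body in $\mathcal{K}_0^+$.
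\end{proof}

\section{Proof of the main Theorem}
\begin{proof}
Take the solution of Proposition \ref{prop: unique} with $b=e_n$, undo the normalization, and continue it to its maximal time $T_\ast$. This defines $\{G_t\}$, and \eqref{e: b} becomes \eqref{e: asymptotics}. Orthogonal maps fixing $e_n$ preserve \eqref{e: asymptotics}, so by uniqueness they preserve each $G_t$. By \eqref{e: asymptotics}, $G_t$ is not origin-symmetric for very negative $t$. Hence (a) and (b) are mutually exclusive.

Let $\{K_t\}$ be any ancient solution. By Proposition \ref{prop: exponential} it is smooth. By the same proposition and Lemma \ref{lem: expansion}, after applying a map in $SL(n)$ we have
\[s(z,t)=r+r^{1-\lambda}\langle b,z\rangle+b_0r^{1-q}+O(r^{1-2\lambda}),\qquad r=r(t).\]
Note that $r(t+b_0)=r-b_0r^{1-q}+O(r^{1-2q})$ and $q>\lambda$. Replacing $K_t$ by $K_{t+b_0}$ therefore removes the third term and leaves $b$ unchanged.

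If $b=0$, Proposition \ref{prop: unique} shows that $K_t=r(t)B$ for very negative $t$. If $b\neq0$, rotate so that $b=|b|e_n$ and pass to $\theta K_{\theta^{-q}t}$ with $\theta=|b|^{-1/\lambda}$. Since $r(\theta^{-q}t)=r(t)/\theta$, the new solution satisfies \eqref{e: asymptotics}, and so it equals $G_t$ for very negative $t$. In either case the equality persists on the whole time interval of the solution, by Corollary \ref{cor: continuation}. All the transformations used belong to the group \eqref{e: group}, so the original solution is of the form (a) or (b).

Next we examine the volume product. By Proposition \ref{prop: limit}, $\M(G_t)\to\omega_n^2$ as $t\to-\infty$. Suppose that $\Phi(G_{t_1})=0$ for some $t_1$. Then $G_{t_1}$ is an origin-centered ellipsoid, so $\M(G_t)$ is constant on $(-\infty,t_1]$. By Lemma \ref{lem: monotone}, $\Phi(G_t)=0$ on this interval, so all these $G_t$ are origin-symmetric, which is false. Hence $\Phi(G_t)>0$ for all $t$, and $\M(G_t)$ is strictly increasing. If it were bounded, Proposition \ref{prop: limit} in case (B) would give $\M(G_t)\to\omega_n^2$ as $t\to T_\ast$, which is impossible. Thus $\M(G_t)\to\infty$.

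If $p=1$, then $\lambda=1$, and $s=r(t)+z_n$ solves \eqref{e: flow} as long as it is positive. By uniqueness, $G_t=r(t)B+e_n$. Conversely, suppose that the $G_t$ are ellipsoids on some time interval. There
\[s(z,t)=\langle S(t)z,z\rangle^{1/2}+\langle x(t),z\rangle,\]
where the positive definite matrix $S$ and the center $x$ are smooth in $t$, as one sees by taking even and odd parts. Using \eqref{e: group}, arrange that $S=I$ at an interior time. At that time $\partial_ts$ is the restriction to $\Sp$ of a polynomial of degree at most two, whereas \eqref{e: flow} gives
\[\partial_ts=-(1+\langle x,z\rangle)^{1-\lambda}.\]
We have $x\neq0$ because $\Phi>0$. Restricting to a great circle through $x/|x|$, we find that $(1+|x|\xi)^{1-\lambda}$ is a polynomial in $\xi\in[-1,1]$. Since $1-\lambda<1$, this forces $\lambda=1$, that is, $p=1$.
\end{proof}

The first of two consequences contains the theorem of \cite{I2}.

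\begin{corollary}\label{cor: centroid}
An ancient solution consists of contracting origin-centered ellipsoids if and only if $\M(K_t)\leq\omega_n^2$ at some time. This is the case if, at some time, $K_t$ or $K_t^\ast$ has its centroid at the origin.
\end{corollary}
\begin{proof}
Solutions of the form (b) have $\M>\omega_n^2$ at all times. The last assertion is the Blaschke--Santal\'o inequality \cite[Section 10.5]{Sch}.
\end{proof}

\begin{corollary}\label{cor: expanding}
Let $\beta>0$. The smooth ancient solutions in $\mathcal{K}_0^+$ of the expanding flow $\partial_ts=s\,\kappa_0^{-\beta}$ are the expanding origin-centered ellipsoids and the polars of the solutions \textup{(b)}.
\end{corollary}
\begin{proof}
We use the duality observed by Stancu \cite{S}. At corresponding boundary points of $K_t$ and $K_t^\ast$, the quantities $\partial_t\log s$ are opposite and the centro-affine curvatures are reciprocal. Hence $\{K_t\}$ solves the expanding flow if and only if $\{K^\ast_t\}$ solves \eqref{e: flow}, and the Theorem applies.
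\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} W.K. Allard and F.J. Almgren, \emph{On the radial behavior of minimal surfaces and the uniqueness of their tangent cones}, Ann. of Math. \textbf{113} (1981), 215--265.
\bibitem{A} B. Andrews, \emph{Contraction of convex hypersurfaces by their affine normal}, J. Differential Geom. \textbf{43} (1996), 207--230.
\bibitem{AM} B. Andrews and J. McCoy, \emph{Convex hypersurfaces with pinched principal curvatures and flow of convex hypersurfaces by high powers of curvature}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3427--3447.
\bibitem{C} L.A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, and \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 129--134 and 135--150.
\bibitem{Chen} S. Chen, \emph{Classifying convex compact ancient solutions to the affine curve shortening flow}, J. Geom. Anal. \textbf{25} (2015); arXiv:1303.0301.
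\bibitem{CM} K. Choi and C. Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, Amer. J. Math. \textbf{144} (2022), 541--573.
\bibitem{CS} K. Choi and L. Sun, \emph{Classification of ancient flows by sub-affine-critical powers of curvature in $\R^2$}, arXiv:2012.01727.
\bibitem{I1} M.N. Ivaki, \emph{Centro-affine curvature flows on centrally symmetric convex curves}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1205.6456.
\bibitem{I2} M.N. Ivaki, \emph{Centro-affine normal flows on curves: Harnack estimates and ancient solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 1189--1197.
\bibitem{I3} M.N. Ivaki, \emph{Convex bodies with pinched Mahler volume under the centro-affine normal flows}, Calc. Var. Partial Differential Equations \textbf{54} (2015); arXiv:1304.6308.
\bibitem{I4} M.N. Ivaki, \emph{Classification of compact convex ancient solutions of the planar affine normal flow}, J. Geom. Anal. \textbf{26} (2016); arXiv:1411.5270.
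\bibitem{IS} M.N. Ivaki and A. Stancu, \emph{Volume preserving centro-affine normal flows}, Comm. Anal. Geom. \textbf{21} (2013); arXiv:1211.7105.
\bibitem{K} N.V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.
\bibitem{LT} J. Loftin and M.-P. Tsui, \emph{Ancient solutions of the affine normal flow}, J. Differential Geom. \textbf{78} (2008), 113--162.
\bibitem{P} C.M. Petty, \emph{Affine isoperimetric problems}, Ann. New York Acad. Sci. \textbf{440} (1985), 113--127.
\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, 2014.
\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.
\bibitem{S} A. Stancu, \emph{Centro-affine invariants for smooth convex bodies}, Int. Math. Res. Not. (2012), 2289--2320; arXiv:1011.4980.
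\bibitem{T} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.
\end{thebibliography}

\end{document}
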